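\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{On the number of eigenvalues below a magnetic ground energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet Pauli operator with a bounded non-negative magnetic field in a planar domain with uniformly Lipschitz boundary. For a constant field, this is the magnetic Laplacian minus the first Landau level. We add a compactly supported attractive potential and prove that the negative spectrum is finite if and only if the torsion function of the domain, weighted by the field, is finite. In the opposite case we find the asymptotics of the counting function: it is $1/2\pi$ times the charge that the solution of an obstacle problem induces on the support of the potential. No symmetry is required. We deduce the exact constant for the half-plane, a transition at the right angle for sectors, the counting law for potentials of variable sign in the plane, and an exact borderline potential for the field of a rectilinear current.
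\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and problem}

\paragraph{Physical context}
A localized electric well binds finitely many states of a free particle. In a magnetic field it may bind infinitely many, and this is decided by what the particle meets far from the well. Bruneau and Popoff \cite{BP} examined the field of an infinite straight wire. They found decay conditions on the potential which make the negative spectrum infinite, others which make it finite, and they asked for a borderline potential. In their model the band functions approach the ground energy without reaching it. As they point out, the same happens for a constant field in a half-plane with Dirichlet condition.

Behind these examples lies a general question. Given the field and the region available to the particle, is the number of eigenvalues below the ground energy finite? If not, how fast do they accumulate? We answer both questions in dimension two, for localized wells. The wire enters this framework once the angular variable is separated.

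\paragraph{Known counting laws}
Let $\cN(\lambda)$ count the eigenvalues lying more than $\lambda$ below the ground energy, for a compactly supported well. For a constant field in the whole plane, $\cN(\lambda)\sim|\ln\lambda|/\ln|\ln\lambda|$, see \cite{RW,MR}. Finer asymptotics involve the logarithmic capacity of the support \cite{FP}, and the eigenvalues produced by a compact obstacle obey similar laws \cite{PR07}. These results concern perturbations of one sign. For a variable sign, Pushnitski and Rozenblum \cite{PR11} showed on a class of examples that the leading term depends on the geometry of the positive and negative parts.

In the half-plane, Bruneau, Miranda and Raikov \cite{BMR14} proved that $\cN(\lambda)$ lies asymptotically between two different multiples of $|\ln\lambda|^{1/2}$. Bounds of the same kind hold for edge potentials \cite{BMR11} and for Iwatsuka fields \cite{Mir}. To our knowledge, even the existence of the limit of $\cN(\lambda)|\ln\lambda|^{-1/2}$ has remained open. These works start from a reference operator which is diagonalized by a symmetry. We know of no result for a sector or for a general unbounded edge.

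\paragraph{Potential theory in place of band functions}
Our analytic tool is H\"ormander's weighted estimate for $\db$ \cite{Hor}. Several ingredients have precedents. The torsion function governs the low eigenvalues of the Dirichlet Pauli operator on bounded domains in the strong field limit \cite{EKP,HS,BLRS}. Holomorphic sections are counted by their curvature in \cite{Dem}, and by means of obstacle problems in \cite{Ber}. Green capacities describe the widths of classes of holomorphic functions \cite{Wid}. In our problem the field is fixed and the domain is unbounded. The large parameter is produced by the geometry at infinity, and it may grow as slowly as $\ln|\ln\lambda|$, or more slowly still.

\subsection{Main results}

Let $\Omega\subset\R^2=\C$ be a connected open set whose complement contains a disc, and let $B\ge0$ be locally bounded in $\Omega$. We choose $\phi$ with $\Delta\phi=B$ and put $\bA=(-\partial_y\phi,\partial_x\phi)$. The unperturbed hamiltonian is
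$$P:=(-i\nabla-\bA)^2-B\ \ge0,$$
defined by closing its form on $C_0^\infty(\Omega)$. If $B$ is a constant $b>0$, then $P+b$ is the Dirichlet magnetic Laplacian. We denote by $\cN(\lambda)$ the number of eigenvalues of $P-V$ below $-\lambda<0$. Our assumption on the well is the following.

\begin{itemize}
\item[(V)] The function $V\ge0$ is bounded. There is a non-empty open set $O\Subset\Omega$, with finitely many components, such that $V=0$ outside $K:=\overline O$ and $V$ has a positive lower bound on each compact subset of $O$.
\end{itemize}

Let $G(z,z')$ be the Green function of $\Omega$, with $-\Delta G(\cdot,z')=\delta_{z'}$, and write $G\nu$ for the potential of a measure or a function $\nu$. Three objects enter the statements.
\begin{itemize}
\item The \emph{torsion function} $T:=GB$. It is either finite everywhere or infinite everywhere. When $B=b$, it is $b/2$ times the expected exit time of Brownian motion from $\Omega$.
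\item The \emph{truncated torsion function} $u_t$, $t>0$. It is the smallest solution of the obstacle problem
\begin{equation}\label{E:obstacle}
-\Delta u_t=B\,\one_{\{u_t<t\}},\qquad 0\le u_t\le t\quad\text{in }\Omega .
\end{equation}
\item The \emph{equilibrium measure} $\mu_K$. It is carried by $K$ and satisfies $G\mu_K=1$ on $K$.
\end{itemize}
We call $\Omega$ \emph{uniformly Lipschitz} if there are $r_0,M>0$ such that, in every disc $D(\zeta,r_0)$ with $\zeta\in\partial\Omega$, it coincides after a rotation with the region above the graph of an $M$-Lipschitz function.

\begin{theo}\label{T:infinite}
Assume that $\Omega$ is uniformly Lipschitz, that $B$ is bounded and that $T\equiv+\infty$. If $V$ satisfies {\rm(V)}, then $P-V$ has infinitely many negative eigenvalues, and
\begin{equation}\label{E:law}
\cN(\lambda)\sim\frac1{2\pi}\int_K u_t\rd\mu_K,\qquad t=\tfrac12|\ln\lambda|,\quad\lambda\to0 .
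\end{equation}
\end{theo}

The integral is the size of the charge induced by the potential $u_t$ on a grounded conductor $K$. In particular it does not depend on the depth of the well. The complementary case needs no regularity.

\begin{theo}\label{T:finite}
Assume that $T$ is finite. For every bounded $\varrho\ge0$ with compact support in $\Omega$,
\begin{equation}\label{E:hardy}
P\ge 2\varrho\, e^{-2T-2G\varrho}.
\end{equation}
If $V$ is bounded with compact support in $\Omega$, then $P-V$ has finitely many negative eigenvalues, and $P-sV\ge0$ for small $s>0$.
\end{theo}

For a straight edge, the constant in \eqref{E:law} is the dipole moment of $\mu_K$.

\begin{cor}\label{C:half}
Let $\Omega=\{x>0\}$ and $B=b$, and let $V$ satisfy {\rm(V)}. Then
\begin{equation}\label{E:half}
\cN(\lambda)\sim\frac{\sqrt{b|\ln\lambda|}}{2\pi}\int_K x\rd\mu_K .
\end{equation}
The same formula counts the eigenvalues below $b-\lambda$ of $(-i\nabla-\bA)^2+W-V$ in the whole plane, under these assumptions: $B\ge0$ and $W$ are bounded; $B=b$ and $W=0$ for $x>0$; and $B+W-b$ has a positive lower bound on each half-plane $\{x<-\delta\}$, $\delta>0$.
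\end{cor}

The second part covers edge potentials and Iwatsuka fields. If $K$ is a disc of radius $R$ centered at distance $x_0>R$ from the edge, the coefficient of $\sqrt{b|\ln\lambda|}$ is $\sqrt{x_0^2-R^2}/\operatorname{arccosh}(x_0/R)$.

\begin{cor}\label{C:sector}
Let $\Omega=\{0<\arg z<\theta\}$ with $\theta<2\pi$, let $B=b$, and let $V$ satisfy {\rm(V)}.

{\it (i)} If $\theta<\pi/2$, the negative spectrum of $P-V$ is finite.

{\it (ii)} If $\theta=\pi/2$, then $\displaystyle\cN(\lambda)\sim\frac{b}{2\pi^2}\,\ln|\ln\lambda|\int_K xy\rd\mu_K$.

{\it (iii)} If $\theta>\pi/2$ and $\kappa=\pi/\theta$, there is $C_\theta>0$, depending only on $\theta$, such that
$$\cN(\lambda)\sim C_\theta\, b^{\kappa/2}\,|\ln\lambda|^{1-\kappa/2}\int_K\im z^\kappa\rd\mu_K .$$
\end{cor}

The critical angle is the one found by Spitzer \cite{Spi} for the integrability of the exit time. Next, the repulsive part of a potential acts as a piece of boundary, and this gives the law for variable sign. We write $\omega_S$ for the logarithmic equilibrium probability measure of a compact set $S$.

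\begin{theo}\label{T:sign}
Let $B=b$ in the whole plane. Let $V$ be real and continuous, with compact support $S$. Assume that the sets $O_\pm=\{\pm V>0\}$ are non-empty and have finitely many components, and put $K_\pm=\overline{O_\pm}$. If $\omega_S(K_+\cap K_-)=0$, then
$$\cN(\lambda)=\big(\omega_S(K_+)+o(1)\big)\frac{|\ln\lambda|}{\ln|\ln\lambda|}.$$
\end{theo}

We return finally to the wire. In cylindrical coordinates $(r,\vartheta,x_3)$, the operator of \cite{BP} is $H=D_{x_1}^2+D_{x_2}^2+(D_{x_3}-\ln r)^2$, where $D_{x_j}=-i\partial_{x_j}$. We set
$$V_b:=\frac1r-\frac1{4r^2},$$
and we define $H-V_b$ by closing its form on smooth functions compactly supported away from the axis.

\begin{theo}\label{T:wire}
We have $H-V_b\ge0$. Let $V\ge0$ be continuous and non-zero, with compact support away from the axis. Then $H-V_b-V$ has infinitely many negative eigenvalues. If $O=\{(r,x_3):\max_\vartheta V>0\}$ has finitely many components, the number of eigenvalues below $-\lambda$ is asymptotic to
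$$\frac{\ln|\ln\lambda|}{2\pi}\int_K r\rd\mu_K ,$$
where $K=\overline O$ and $\mu_K$ refers to the half-plane $\{r>0\}$.
\end{theo}

Thus $V_b$ is a borderline in a strict sense: it binds no state, and every localized increase of it binds infinitely many. All our results concern the lowest threshold. Higher Landau levels, and counting laws for wells of unbounded support, are not treated here.

\subsection{Organisation of the article}
Section \ref{S:2} contains the weighted estimates and the study of $u_t$. In Section \ref{S:3} we build quasi-modes and obtain the lower bound in \eqref{E:law}. Section \ref{S:4} proves Theorem \ref{T:finite} and the upper bound. The explicit models are worked out in Section \ref{S:5}.

\section{The obstacle problem associated with the unperturbed hamiltonian}\label{S:2}

We write $d(z)$ for the distance to $\partial\Omega$, and we fix a point $z_0\in\Omega$ and a disc $D(c_0,\rho_0)$ disjoint from $\Omega$. The function $\ell(z)=\ln(|z-c_0|/\rho_0)$ is harmonic and non-negative in $\Omega$, and it tends to $+\infty$ at infinity. Hence the maximum principle for subharmonic functions that are bounded above needs no condition at infinity.

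\subsection{Weighted estimates for $\db$}
Let $\cW$ be the space of real functions belonging to $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$. Let $\cT$ be the space of compactly supported functions of $H^1(\Omega)$. We put $\|f\|_\psi^2=\int_\Omega|f|^2e^{-2\psi}$. On the wave function $e^{-\phi}f$, the form of $P+\lambda$ takes the value
$$Q_\lambda(f):=4\|\db f\|_\phi^2+\lambda\|f\|_\phi^2 .$$
By the min-max principle, $\cN(\lambda)$ is the largest dimension of a subspace of $\cT$ on which
\begin{equation}\label{E:minmax}
Q_\lambda(f)<\int V|f|^2e^{-2\phi}\qquad(f\ne0).
\end{equation}
Throughout, $\lambda=e^{-2t}$. We recall H\"ormander's estimate \cite{Hor} in the form we need.

\begin{lem}\label{L:hor}
Let $\psi\in\cW$.

{\it (i)} For $f\in\cT$ we have $\int(-\Delta\psi)|f|^2e^{-2\psi}\le2\|\db f\|_\psi^2$.

{\it (ii)} Assume $\Delta\psi\ge0$. Let $g\in C_0^\infty(\Omega)$, with $\Delta\psi\ge c>0$ on its support. Then $\db v=g$ has a solution with $\|v\|_\psi^2\le\frac2c\|g\|_\psi^2$. The solution of least norm depends linearly on $g$.
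\end{lem}

\begin{proof}
Let $a=\db+(\db\psi)$, so that $e^{-\psi}\db f=a(e^{-\psi}f)$. We have $aa^*-a^*a=\frac12\Delta\psi$, and $aa^*\ge0$ gives (i) for smooth data. The general case follows by approximation. For $\xi\in C_0^\infty(\Omega)$, part (i) with the weight $-\psi$ yields
$$\Big|\int g\,\xi\Big|^2\le\frac1c\|g\|_\psi^2\int\Delta\psi\,|\xi|^2e^{2\psi}\le\frac2c\|g\|_\psi^2\,\|\db\xi\|^2_{-\psi}.$$
The Riesz representation theorem gives (ii).
\end{proof}

\subsection{The truncated torsion function}

\begin{lem}\label{L:obstacle}
Problem \eqref{E:obstacle} has a solution $u_t\in\cW$ with the following properties, where $w$ denotes a continuous function on $\Omega$.

{\it (i)} If $w\ge0$ and $-\Delta w\ge B$ in $\{w<t\}$, then $u_t\le w$.

{\it (ii)} If $w\le t$, $-\Delta w\le B$ and $\limsup w\le0$ at every point of $\partial\Omega$, then $w\le u_t$.

Moreover $u_t$ increases with $t$, and $u_t(z_0)\to+\infty$ if and only if $T\equiv+\infty$.
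\end{lem}

\begin{proof}
Exhaust $\Omega$ by smooth open sets $\Omega_n\Subset\Omega$. Let $u^n$ minimize $\int(\frac12|\nabla u|^2-Bu)$ among the functions $u\le t$ of $H^1_0(\Omega_n)$. It belongs to $W^{2,p}(\Omega_n)$ for all finite $p$ and solves \eqref{E:obstacle} in $\Omega_n$, see \cite[Chapter IV]{KS}. If $w$ is as in (i), then $u^n-w$ is subharmonic where it is positive, so $u^n\le w$. In particular $u^n$ increases with $n$.

By interior estimates the limit $u_t$ lies in $\cW$. It satisfies $-\Delta u_t=B$ in $\{u_t<t\}$, and $\Delta u_t=0$ almost everywhere in $\{u_t=t\}$. This proves \eqref{E:obstacle}, part (i) and the monotonicity in $t$. In (ii), $w-u_t$ is subharmonic where it is positive, and the maximum principle applies.

If $T$ is finite, (i) gives $u_t\le T$. Conversely, on any disc $D\Subset\Omega$ the function $u_t$ is the sum of a non-negative harmonic function and a function bounded in $C^1$ uniformly in $t$. If $u_t(z_0)$ stays bounded, Harnack's inequality shows that $u_t$ increases to a finite solution $u\ge0$ of $-\Delta u=B$. Then $T\le u$.
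\end{proof}

By (i) and (ii), a solution of \eqref{E:obstacle} which vanishes on $\partial\Omega$ is equal to $u_t$. For instance, let $B=b$ outside a closed disc $\overline D(c,\rho)$. The solution in this exterior domain is
\begin{equation}\label{E:radial}
\frac{bR^2}{2}\ln\frac{|z-c|}{\rho}-\frac b4\big(|z-c|^2-\rho^2\big)\quad\text{for }|z-c|\le R,
\end{equation}
continued by the constant $t$. Here $R$ is fixed by continuity, so that $bR^2/2\sim2t/\ln t$.

\subsection{Behavior near the boundary}
The geometry enters the proof of \eqref{E:law} only through the following properties, which are required for large $t$.
\begin{itemize}
\item[(R1)] $u_t$ tends to $0$ at every point of $\partial\Omega$.
\item[(R2)] $u_t(z_0)=o(t)$, and $B$ is bounded on $\{u_t=t\}$ uniformly in $t$.
\item[(R3)] There is a harmonic function $\gamma_t\ge0$ in $\Omega$ such that
$$|\nabla u_t|\le e^{\gamma_t}\ \text{ on }\{1\le u_t\le2\},\qquad\gamma_t(z_0)\le C\ln(2+u_t(z_0)),$$
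with $C$ independent of $t$.
\end{itemize}
Property (R3) measures the cost of the Dirichlet condition. A bound of order $\ln t$ would be too weak: in the quarter-plane, $u_t(z_0)$ itself is of that order.

\begin{prop}\label{P:lip}
If $\Omega$ is uniformly Lipschitz and $B$ is bounded, then {\rm(R1)--(R3)} hold.
\end{prop}

\begin{proof}
Write $u=u_t$ and choose a positive constant $b\ge\sup B$. Let $D$ be a disc of radius $R$ centered on $\partial\Omega$. Comparison with the functions $u^n$ gives
\begin{equation}\label{E:barrier}
u\le\big(\sup\nolimits_{\Omega\cap D}u\big)\,\omega_D+p_D\quad\text{in }\Omega\cap D .
\end{equation}
Here $\omega_D$ is the harmonic measure of $\Omega\cap\partial D$ in $\Omega\cap D$, and $p_D\le bR^2/4$ is the Green potential of $b$ in $\Omega\cap D$. Both vanish on $D\cap\partial\Omega$, whence (R1). Property (R2) follows from Lemma \ref{L:obstacle} (i), with $w$ given by \eqref{E:radial} for the disc $D(c_0,\rho_0)$.

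For (R3) we use standard local estimates in Lipschitz domains \cite[Section 4]{JK}. Let $\omega^z$ be the harmonic measure of $\Omega$. There are $\Lambda>5$ and $\alpha>0$ such that the following holds for small $r$, with constants independent of $\zeta\in\partial\Omega$. The disc $D(\zeta,r)$ contains a disc of radius $r/\Lambda$ disjoint from $\Omega$, and a point $a\in\Omega$ with $d(a)\ge r/\Lambda$. Next,
\begin{equation}\label{E:L1}
\omega^z\big(D(\zeta,4r)\big)\ge C^{-1}\quad\text{for }z\in\Omega\cap D(\zeta,2r).
\end{equation}
Finally, if $v\ge0$ is harmonic in $\Omega\cap D(\zeta,\Lambda r)$ and vanishes continuously on $\partial\Omega\cap D(\zeta,\Lambda r)$, then
\begin{equation}\label{E:L2}
v(z)\le C\,d(z)^\alpha\,v(a)\quad\text{for }z\in\Omega\cap D(\zeta,5r).
\end{equation}
We fix $r$ so small that $\Lambda r<d(z_0)$ and $b(\Lambda r)^2\le2$. In the intersection of $\Omega$ with any disc of radius at most $\Lambda r$, the Riesz decomposition then reads $u=v+p$, with $v\ge0$ harmonic and $0\le p\le\frac12$.

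Let $(\zeta_j)$ be a maximal $r$-separated subset of $\partial\Omega$, and let $a_j$ be the associated interior points. We define
$$\gamma_t(z):=C_0+C_0\sum_j\omega^z\big(D(\zeta_j,4r)\big)\ln(2+u(a_j)).$$
The discs have bounded overlap and $u\le t$, so $\gamma_t$ is a bounded harmonic function.

Assume $1\le u(z)\le2$. The interior gradient estimate gives $|\nabla u(z)|\le C/\min(d(z),r)$. If $d(z)<r$, then $z\in D(\zeta_j,2r)$ for some $j$, and \eqref{E:L2} gives $\frac12\le Cd(z)^\alpha u(a_j)$. By \eqref{E:L1}, we get $|\nabla u(z)|\le e^{\gamma_t(z)}$ in both cases, provided $C_0$ is large.

It remains to bound $\gamma_t(z_0)$. Put $\omega_j=\omega^{z_0}(D(\zeta_j,4r))$. Let $\eta\ge0$ be a cut-off function supported in $D(\zeta_j,5r)$ and equal to $1$ on $D(\zeta_j,4r)$. Green's formula and \eqref{E:L2} give
$$\omega_j\le\int\eta\rd\omega^{z_0}=\int_\Omega G(z_0,\cdot)\,\Delta\eta\le C\,G(z_0,a_j).$$
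Consider the circle $|z-a_j|=r/2\Lambda$. There, Harnack's inequality gives $1+u\ge u(a_j)/3$. Also $G(\cdot,a_j)\le C$ on this circle, by comparison with the exterior of the nearby disc omitted by $\Omega$. Since $1+u$ is superharmonic, the maximum principle yields $u(a_j)G(z_0,a_j)\le C(1+u(z_0))$. Hence
$$2+u(a_j)\le C(1+u(z_0))/\omega_j .$$
As $\sum_j\omega_j\le C$, we obtain
$$\gamma_t(z_0)\le C\ln(2+u(z_0))+C_0\sum_j\omega_j\ln(1/\omega_j).$$
The last sum does not depend on $t$, and it is finite. Indeed,
$$\omega_j\ln(1/\omega_j)\le3\omega_j\ln(2+|\zeta_j|)+(2+|\zeta_j|)^{-3}.$$
The second term is summable because the $\zeta_j$ are separated. The first is summable because $\int\ell\rd\omega^{z_0}\le\ell(z_0)<\infty$.
\end{proof}

\subsection{Reduction to a harmonic profile}\label{SS:profile}
In the proof of \eqref{E:law} we assume only that $T\equiv+\infty$ and that (R1)--(R3) hold. Put $m:=u_t(z_0)$, which tends to $+\infty$. By Harnack's inequality, every sequence $t\to+\infty$ has a subsequence along which
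$$u_t/m\longrightarrow h\quad\text{locally uniformly},$$
where $h>0$ is harmonic in $\Omega$. It is therefore enough to prove that, along such a subsequence,
\begin{equation}\label{E:goal}
\lim\frac{\cN(\lambda)}{m}=\frac1{2\pi}\int h\rd\mu_K .
\end{equation}
By (R2), each compact subset of $\Omega$ is disjoint from $\{u_t=t\}$ for large $t$. By (R3) and Harnack's inequality, $\gamma_t=o(m)$ locally uniformly.

We use two classical facts on balayage \cite[Chapters 5 and 7]{AG}. Let $L\subset\Omega$ be the compact closure of an open set with finitely many components. A connected open set of the plane is not thin at any point of its closure \cite[Section 3.8]{Ran}. Consequently there is a measure $\nu_L$ on $L$ such that
\begin{equation}\label{E:balayage}
G\nu_L=h\text{ on }L,\qquad G\nu_L\le h\text{ in }\Omega,\qquad\nu_L(L)=\int h\rd\mu_L .
\end{equation}
The last identity comes from the symmetry of $G$. Secondly, $\mu_L\to\mu_K$ weakly when $L$ decreases to $K$. By non-thinness, this also holds when $L$ increases and exhausts $O$.

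\section{Quasi-modes and lower bound on the counting function}\label{S:3}

We fix $\eps\in(0,1)$. In this section constants may depend on $\eps$, but not on $t$.

\subsection{A weight with large curvature in the well}

\begin{lem}\label{L:discs}
There are finitely many disjoint closed discs $D_i=\overline D(a_i,\rho_i)\subset O$ and constants $c_i>0$ such that $\varrho=\sum_ic_i\one_{D_i}$ satisfies
$$G\varrho\le(1-\eps)h,\qquad\int\varrho\ge(1-\eps)^3\int h\rd\mu_K .$$
\end{lem}

\begin{proof}
Choose $L\subset O$ with $\nu_L(L)\ge(1-\eps)\int h\rd\mu_K$. Convolving $\nu_L$ with a radial mollifier of small support gives a continuous function $\beta\ge0$, compactly supported in $O$, with the same mass. Since $G(z,\cdot)$ is superharmonic, $G\beta\le G\nu_L\le h$. By Vitali's covering theorem, there are small disjoint discs $D_i\subset\{\beta>0\}$ such that $\sum_i|D_i|\min_{D_i}\beta\ge(1-\eps)\int\beta$. Take $c_i=(1-\eps)\min_{D_i}\beta$.
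\end{proof}

Put $D=\bigcup_iD_i$ and
$$w:=u_t-\gamma_t-m\,G\varrho,\qquad\psi:=\phi+w .$$
Then $\Delta\psi=B\one_{\{u_t=t\}}+m\varrho\ge0$. For large $t$, and some $c>0$,
\begin{equation}\label{E:w}
\lambda e^{2w}\le1\text{ in }\Omega,\qquad|\nabla u_t|\,e^{w}\le e^2\text{ on }\{1\le u_t\le2\},\qquad w\ge cm\text{ on }D .
\end{equation}
The last bound holds because $w\ge m(\eps h-o(1))$ on $D$.

\subsection{Quasi-modes}
For large $t$ we have $\Delta\psi=mc_i$ in the interior of $D_i$. So we can write there
$$\psi=\tfrac14mc_i|z-a_i|^2+\operatorname{Re}g_i,$$
with $g_i$ holomorphic. Let $0\le\eta_i\le1$ be a smooth function, compactly supported in the interior of $D_i$ and equal to $1$ on $D(a_i,(1-\eps)\rho_i)$. We consider the space $E$ of the functions
$$F=\sum_i\eta_i\,e^{g_i}p_i,\qquad\deg p_i<n_i:=\big\lfloor\tfrac12(1-\eps)^3mc_i\rho_i^2\big\rfloor,$$
where the $p_i$ are polynomials in $z$. By Lemma \ref{L:discs},
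\begin{equation}\label{E:dim}
\dim E\ge(1-\eps)^6\,\frac m{2\pi}\int h\rd\mu_K-C .
\end{equation}

For the probability density on $\C$ proportional to $|z-a_i|^{2k}e^{-mc_i|z-a_i|^2/2}$, the mean of $|z-a_i|^2$ is $2(k+1)/(mc_i)$. When $k<n_i$, this is at most $(1-\eps)^3\rho_i^2$. By Markov's inequality, the disc $D(a_i,(1-\eps)\rho_i)$ then has probability at least $\eps$. The monomials $(z-a_i)^k$ are orthogonal for all radial weights, so
$$\sum_i\int_\C|p_i|^2e^{-mc_i|z-a_i|^2/2}\le\eps^{-1}\|F\|_\psi^2 .$$
It follows that $\|\db F\|_\psi\le C\|F\|_\psi$. Lemma \ref{L:hor} (ii) provides $v$, linear in $F$, with $\db v=\db F$ and $\|v\|_\psi^2\le Cm^{-1}\|F\|_\psi^2$. The function $f=F-v$ is holomorphic in $\Omega$. For large $t$,
\begin{equation}\label{E:conc}
\|f\|_\psi\le2\|F\|_\psi,\qquad\|\one_Df\|_\psi\ge\tfrac12\|F\|_\psi .
\end{equation}

\subsection{Proof of the lower bound}
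Let $\chi=\min(1,(u_t-1)_+)$. It equals $1$ on $K$ for large $t$. Since $f$ is holomorphic, \eqref{E:w} and \eqref{E:conc} give
$$Q_\lambda(\chi f)\le\int(|\nabla\chi|^2+\lambda)\,e^{2w}|f|^2e^{-2\psi}\le4(e^4+1)\|F\|_\psi^2 .$$
On the other hand,
$$\int V|\chi f|^2e^{-2\phi}\ge\tfrac14\big(\inf\nolimits_DV\big)\,e^{2cm}\,\|F\|_\psi^2 .$$
So, for large $t$, the function $\chi f$ satisfies \eqref{E:minmax} for every non-zero $F\in E$.

By (R1), $\chi$ vanishes near each point of $\partial\Omega$. Multiplying $\chi f$ by a cut-off function on a disc of radius $R$ thus gives an element of $\cT$. Since $\|\chi f\|_\phi<\infty$ and $E$ is finite-dimensional, \eqref{E:minmax} persists for large $R$. Hence $\cN(\lambda)\ge\dim E$. Letting $\eps\to0$ in \eqref{E:dim}, we obtain
\begin{equation}\label{E:lower}
\liminf\frac{\cN(\lambda)}m\ge\frac1{2\pi}\int h\rd\mu_K .
\end{equation}

\section{Finite negative spectrum and upper bound on the counting function}\label{S:4}

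\subsection{Proof of Theorem \ref{T:finite}}\label{SS:finite}
Apply Lemma \ref{L:hor} (i) with $\psi=\phi+T+G\varrho$. We have $-\Delta\psi=\varrho$ and $\psi\ge\phi$, so
$$2\int\varrho|f|^2e^{-2\psi}\le4\|\db f\|_\psi^2\le Q_0(f).$$
This is \eqref{E:hardy}. In particular $Q_0(f)$ controls the $L^2$ norm of $f$ on every compact set, which gives $P-sV\ge0$ for small $s$.

Let $\eta\in C_0^\infty(\Omega)$ be equal to $1$ on the support of $V$. Then
$$\|\nabla(\eta f)\|_{L^2}^2=4\|\db(\eta f)\|_{L^2}^2\le CQ_0(f).$$
By Rellich's theorem, $\int V|f|^2e^{-2\phi}\le Q_0(f)$ on a subspace of $\cT$ of finite codimension. So the negative spectrum is finite. \qed

\subsection{A weight with poles in the well}
We return to the setting of Section \ref{SS:profile}. Fix a finite union of closed discs $L\subset\Omega$ whose interior contains $K$. Fix also an open set $U$ with $L\subset U\Subset\Omega$, and $\eps\in(0,1)$.

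\begin{prop}\label{P:zeros}
Let $n=\lceil m\,\nu_L(L)/2\pi\rceil$ and $C_1=2\max_Lh+10$. There is $C>0$ such that, for large $t$, one can find points $z_1,\dots,z_n\in L$ with the following property. If $f\in\cT$ is holomorphic in $U$ and vanishes at these points, then
$$\int_L|f|^2\le Ce^{C_1\eps m}\,Q_\lambda(f).$$
\end{prop}

\begin{proof}
Choose distinct points $z_j\in L$ such that the measure $\sigma=2\pi\sum_j\delta_{z_j}$ satisfies $\sigma/m\to\nu_L$ weakly. The kernel $G$ is lower semicontinuous, and $G\nu_L=h$ is continuous on $L$. Therefore, for large $t$,
\begin{equation}\label{E:in}
G\sigma\ge m(h-\eps)\quad\text{on }L .
\end{equation}
On $\partial U$, the function $G\sigma/m$ converges uniformly to $G\nu_L\le h$. Since $u_t$ is superharmonic, the maximum principle for Green potentials gives
\begin{equation}\label{E:out}
G\sigma\le u_t+\eps m\quad\text{and}\quad G\sigma\le Cm\qquad\text{in }\Omega\setminus U .
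\end{equation}

Put $p(z)=\prod_j(z-z_j)$ and
$$w:=(1+\eps)u_t+G\one_L-G\sigma,\qquad\psi:=\phi+w-\ln|p| .$$
The logarithmic singularities cancel, so $\psi\in\cW$. By \eqref{E:obstacle},
$$-\Delta\psi\ge\one_L-B\one_{\{u_t=t\}} .$$
The function $f/p$ belongs to $\cT$, and Lemma \ref{L:hor} (i) applied to it reads
\begin{equation}\label{E:carl}
\int_L|f|^2e^{-2\phi-2w}\le2\int_{\Omega\setminus U}|\db f|^2e^{-2\phi-2w}+\int_{\{u_t=t\}}B|f|^2e^{-2\phi-2w}.
\end{equation}
We estimate $w$ on the three regions, for large $t$.
\begin{itemize}
\item On $L$, \eqref{E:in} gives $w\le(\max_Lh+4)\eps m$.
\item On $\Omega\setminus U$, \eqref{E:out} gives $w\ge-\eps m$.
\item The set $\{u_t=t\}$ lies outside $U$. There, \eqref{E:out} and (R2) give $w\ge(1+\eps)t-Cm\ge t$, whence $Be^{-2w}\le C\lambda$.
\end{itemize}
Inserting these bounds in \eqref{E:carl} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T:infinite}}
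We first remove the factor $e^{C_1\eps m}$ by imposing a few more zeros. Cover $K$ by $J$ discs whose concentric doubles lie in $L$. If a holomorphic function in $U$ vanishes to order $k$ at their centers, Taylor expansion gives $\int_K|f|^2\le J4^{-k}\int_L|f|^2$. We take $k=\lceil C_1\eps m\rceil$, so that $4^{-k}e^{C_1\eps m}\to0$. By Proposition \ref{P:zeros}, every $f\in\cT$ which is holomorphic in $U$ and satisfies these $n+Jk$ linear conditions obeys
\begin{equation}\label{E:small}
\int V|f|^2e^{-2\phi}\le o(1)\,Q_\lambda(f),
\end{equation}
with $o(1)$ independent of $f$.

Now let $f\in\cT$ be arbitrary. Choose $\eta\in C_0^\infty(\Omega)$ equal to $1$ on $U$, and put
$$g:=\eta\cdot\Big(\frac1{\pi z}*(\one_U\db f)\Big).$$
The function $f-g\in\cT$ is holomorphic in $U$. The Cauchy transform is bounded from $L^2(U)$ to $H^1_{\rm loc}$, so $Q_\lambda(f-g)\le CQ_\lambda(f)$ for $\lambda\le1$. It is also compact from $L^2(U)$ to $L^2(K)$. Hence $\int V|g|^2e^{-2\phi}\le\frac14Q_0(f)$ on a subspace whose codimension $n_0$ does not depend on $t$.

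If $f$ lies in this subspace and $f-g$ satisfies the $n+Jk$ conditions above, then \eqref{E:small} yields
$$\int V|f|^2e^{-2\phi}\le2\big(\tfrac14+o(1)\big)Q_\lambda(f)\le Q_\lambda(f).$$
Thus $\cN(\lambda)\le n+Jk+n_0$ for large $t$. By \eqref{E:balayage},
$$\limsup\frac{\cN(\lambda)}m\le\frac1{2\pi}\int h\rd\mu_L+JC_1\eps .$$
We let $\eps\to0$, and then we let $L$ decrease to $K$. Together with \eqref{E:lower}, this proves \eqref{E:goal}.

So \eqref{E:law} holds whenever $T\equiv+\infty$ and (R1)--(R3) are satisfied. Theorem \ref{T:infinite} follows from Proposition \ref{P:lip}. \qed

\section{Computation of the asymptotics in explicit models}\label{S:5}

\subsection{Soft walls}
The right-hand side of \eqref{E:law} does not change when $V$ is multiplied by a constant. This allows us to exchange a repulsive potential for a boundary.

\begin{lem}\label{L:soft}
Let $P$ be the Pauli operator in the whole plane, and let $V,W\ge0$ be bounded, with $V$ compactly supported.

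{\it (i)} The counting function of $P+W-V$ is at least that of the Dirichlet realization of $P-V$ in any open set where $W=0$.

{\it (ii)} Let $0\le\chi\le1$ be smooth, equal to $1$ on the support of $V$, supported in an open set $\Omega'$, and such that $|\nabla\chi|^2\le CW$. Then the counting function of $P+W-V$ is at most that of the Dirichlet realization of $P-C'V$ in $\Omega'$, for some constant $C'$.
\end{lem}

\begin{proof}
Part (i) is the min-max principle. For (ii), we have
$$Q_\lambda(\chi f)\le C'\Big(Q_\lambda(f)+\int W|f|^2e^{-2\phi}\Big).$$
So $f\mapsto\chi f$ maps a negative subspace for $P+W-V+\lambda$ injectively into a negative subspace for $P-C'V+\lambda$.
\end{proof}

\subsection{Half-plane and sectors}

\begin{proof}[Proof of Corollary \ref{C:half}]
In the half-plane, $u_t=\sqrt{2bt}\,x-\frac12bx^2$ for $x\le\sqrt{2t/b}$, and $u_t=t$ beyond. Since $2t=|\ln\lambda|$, Theorem \ref{T:infinite} gives \eqref{E:half}. When $K$ is a disc, $G\mu_K$ coincides outside $K$ with $2\pi G(\cdot,a)/\operatorname{arccosh}(x_0/R)$, where $a$ is the point of abscissa $\sqrt{x_0^2-R^2}$ on the horizontal diameter. This gives the value announced in the introduction.

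For the second part, the operator minus $b$ is $P+(B+W-b)-V$. The lower bound follows from Lemma \ref{L:soft} (i). For the upper bound we apply Lemma \ref{L:soft} (ii) with $\Omega'=\{x>-3\delta\}$, and with $\chi$ varying only for $-2\delta\le x\le-\delta$. We mark with a prime the objects related to $\Omega'$.

Let $q\ge0$ be a bounded function of $x>-3\delta$ with $-q''=(\sup B)\one_{\{x<0\}}$. Lemma \ref{L:obstacle} (i) gives $u_t'\le u_t(x+3\delta)+q(x)$. Theorem \ref{T:infinite} then gives the upper bound in \eqref{E:half} with the constant $\int(x+3\delta)\rd\mu'_K$. Let $\nu_K$ be given by \eqref{E:balayage} with $h=x$. Since $G\le G'$,
$$\int x\rd\mu_K'=\int G\nu_K\rd\mu'_K\le\int G'\mu'_K\rd\nu_K=\nu_K(K)=\int x\rd\mu_K .$$
As $x+3\delta\le(1+C\delta)x$ on $K$, we conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sector}]
Write $z=re^{i\vartheta}$. The equation $-\Delta U_0=1$ has the following solution vanishing on both sides of the sector:
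$$U_0=\frac{r^2}4\Big(\frac{\cos(2\vartheta-\theta)}{\cos\theta}-1\Big)\quad\text{if }\cos\theta\neq0,$$
$$U_0=-\frac{\im(z^2\log z)}{2\theta}-\frac{y^2}2\quad\text{if }\cos\theta=0 .$$
If $\theta<\pi/2$, then $U_0\ge0$, so $T\le bU_0$ and Theorem \ref{T:finite} applies.

Let $\theta\ge\pi/2$, and let $U$ be the solution of \eqref{E:obstacle} for $b=t=1$. By scaling, $u_t(z)=t\,U(\sqrt{b/t}\,z)$. Near the vertex we have $U<1$, so $U-U_0$ is a bounded harmonic function vanishing on the sides. Hence
$$U=U_0+c_\theta\im z^\kappa+O(r^{2\kappa}),\qquad\kappa=\pi/\theta .$$

If $\theta=\pi/2$, this gives $U=\frac2\pi xy\ln(1/r)+O(r^2)$. Therefore $u_t=\frac b\pi xy\ln t+O(1)$ locally uniformly.

If $\theta>\pi/2$, then $\kappa<2$ and $U=c_\theta\im z^\kappa+o(r^\kappa)$. Near the vertex, the positive superharmonic function $U$ dominates a multiple of $G(\cdot,z_0)$, so $c_\theta>0$. Therefore $u_t\sim c_\theta b^{\kappa/2}t^{1-\kappa/2}\im z^\kappa$ locally uniformly.

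In both cases $u_t\to+\infty$, so $T\equiv+\infty$ and Theorem \ref{T:infinite} gives the result.
\end{proof}

\subsection{Potentials of variable sign}
We put $s_t=2t/\ln t$, so that $s_t\sim|\ln\lambda|/\ln|\ln\lambda|$.

\begin{lem}\label{L:ext}
Let $F$ be the closure of a non-empty bounded open set with smooth boundary. Let $B=b$, and let $V$ satisfy {\rm(V)} in $\C\setminus F$. For the Dirichlet realization of $P-V$ in $\C\setminus F$, we have $\cN(\lambda)/s_t\to\omega_{K\cup F}(K)$.
\end{lem}

\begin{proof}
The bounded components of $\C\setminus F$ contribute finitely many eigenvalues, and they carry no mass of $\omega_{K\cup F}$. So we may assume that $K$ lies in the unbounded component $\Omega$, the case where it misses $\Omega$ being trivial.

By Lemma \ref{L:obstacle}, $u_t$ lies between the solutions \eqref{E:radial} associated with a disc containing $F$ and a disc contained in $F$. So every limit point of $u_t/s_t$ is harmonic and equal to $\ln|z|+O(1)$ at infinity. It vanishes on $\partial\Omega$ by \eqref{E:barrier}. Thus $u_t/s_t\to2\pi G(\cdot,\infty)$ locally uniformly. Theorem \ref{T:infinite} gives $\cN(\lambda)/s_t\to G\mu_K(\infty)$. This number is the harmonic measure of $K$ seen from infinity in $\Omega\setminus K$, that is, $\omega_{K\cup F}(K)$.
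\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sign}]
Choose compact sets $L_n$, $F_n$, $F_n'$, each the closure of an open set with smooth boundary, as follows. The sets $L_n$ increase and exhaust $O_+$. The sets $F_n'$ increase and exhaust $O_-$. The sets $F_n$ decrease to $K_-$, with $F_n\cap L_n=\emptyset$.

We apply Lemma \ref{L:soft} with $W$ equal to the negative part of $V$. In part (i) we take the open set $\C\setminus F_n$, and we bound the well from below by a multiple of $\one_{L_n}$. In part (ii) we take $\Omega'=\C\setminus F_n'$, and $\chi=1$ outside a compact subset of $O_-$. Lemma \ref{L:ext} gives
$$1-\omega_{L_n\cup F_n}(F_n)\le\liminf\frac{\cN(\lambda)}{s_t}\le\limsup\frac{\cN(\lambda)}{s_t}\le\omega_{K_+\cup F'_n}(K_+).$$

Since $O_\pm$ are not thin at their boundary points, the logarithmic capacities of $L_n\cup F_n$ and of $K_+\cup F_n'$ tend to that of $S$. Every weak limit of their equilibrium measures is then a probability measure on $S$ of minimal energy, so it equals $\omega_S$. Letting $n\to\infty$, we get
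$$1-\omega_S(K_-)\le\liminf\frac{\cN(\lambda)}{s_t}\le\limsup\frac{\cN(\lambda)}{s_t}\le\omega_S(K_+).$$
The two ends agree when $\omega_S(K_+\cap K_-)=0$.
\end{proof}

\subsection{The rectilinear current}

\begin{proof}[Proof of Theorem \ref{T:wire}]
Expand in Fourier series in $\vartheta$ and multiply by $\sqrt r$, as in \cite{BP}. Then $H-V_b$ becomes the direct sum over $j\in\mathbb Z$ of the operators $P+j^2/r^2$, where
$$P=-\partial_r^2+(D_{x_3}-\ln r)^2-\frac1r .$$
This is the Dirichlet Pauli operator in $\Omega=\{r>0\}$, with $B=1/r$ and $\phi=r\ln r-r$. Hence $H-V_b\ge0$; this is an instance of the commutator bound of \cite{AHS}.

The field is unbounded, so we check (R1)--(R3) directly. The solution of \eqref{E:obstacle} is
$$u_t=r\ln(et/r)\ \text{ for }r\le t,\qquad u_t=t\ \text{ for }r\ge t .$$
Thus $u_t\sim r\ln t$ locally uniformly, $T\equiv+\infty$, and (R1), (R2) hold. For large $t$, the set $\{1\le u_t\le2\}$ lies in $\{1/t\le r\le t\}$, where $|\nabla u_t|=\ln(t/r)\le2\ln t$. So (R3) holds with the constant function $\gamma_t=\ln(2\ln t)$. By Sections \ref{S:3} and \ref{S:4}, formula \eqref{E:law} is valid for $P$. Its right-hand side is asymptotic to $\frac1{2\pi}\ln|\ln\lambda|\int r\rd\mu_K$.

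Assume that $O$ has finitely many components. Let $V_0$ be the mean of $V$ in $\vartheta$, and $V_1$ its maximum. Both satisfy (V) with the same set $O$. Axisymmetric test functions show that the counting function of $H-V_b-V$ is at least that of $P-V_0$.

It is also at most the sum over $j$ of the counting functions of $P+j^2/r^2-V_1$. The terms with $j^2\ge\sup r^2V_1$ vanish. For each remaining $j\ne0$, the form of $P+j^2/r^2$ controls the $L^2$ norm on compact sets. The argument of Section \ref{SS:finite} then shows that this term is bounded as $\lambda\to0$. Only $j=0$ contributes to the leading order, which proves the asymptotics.

A general $V$ dominates a continuous bump for which $O$ is a disc. So the negative spectrum is infinite in all cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. H. Armitage, S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

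\bibitem{AHS} J. Avron, I. Herbst, B. Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. 45 (1978).

\bibitem{BLRS} J.-M. Barbaroux, L. Le Treust, N. Raymond, E. Stockmeyer, \emph{On the semiclassical spectrum of the Dirichlet--Pauli operator}, J. Eur. Math. Soc. 23 (2021).

\bibitem{Ber} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009).

\bibitem{BMR11} V. Bruneau, P. Miranda, G. Raikov, \emph{Discrete spectrum of quantum Hall effect Hamiltonians I. Monotone edge potentials}, J. Spectr. Theory 1 (2011).

\bibitem{BMR14} V. Bruneau, P. Miranda, G. Raikov, \emph{Dirichlet and Neumann eigenvalues for half-plane magnetic Hamiltonians}, Rev. Math. Phys. 26 (2014).

\bibitem{BP} V. Bruneau, N. Popoff, \emph{On the ground state of the Laplacian with a magnetic field created by a rectilinear current}, arXiv:1402.4693.

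\bibitem{Dem} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985).

\bibitem{EKP} T. Ekholm, H. Kova\v r\'{\i}k, F. Portmann, \emph{Estimates for the lowest eigenvalue of magnetic Laplacians}, J. Math. Anal. Appl. 439 (2016).

\bibitem{FP} N. Filonov, A. Pushnitski, \emph{Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains}, Comm. Math. Phys. 264 (2006).

\bibitem{HS} B. Helffer, M. Persson Sundqvist, \emph{On the semi-classical analysis of the ground state energy of the Dirichlet Pauli operator}, J. Math. Anal. Appl. 449 (2017).

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).

\bibitem{JK} D. Jerison, C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982).

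\bibitem{KS} D. Kinderlehrer, G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{MR} M. Melgaard, G. Rozenblum, \emph{Eigenvalue asymptotics for weakly perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full rank}, Comm. Partial Differential Equations 28 (2003).

\bibitem{Mir} P. Miranda, \emph{Eigenvalue asymptotics for a Schr\"odinger operator with non-constant magnetic field along one direction}, Ann. Henri Poincar\'e 17 (2016); arXiv:1501.04939.

\bibitem{PR07} A. Pushnitski, G. Rozenblum, \emph{Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact domain}, Doc. Math. 12 (2007).

\bibitem{PR11} A. Pushnitski, G. Rozenblum, \emph{On the spectrum of Bargmann--Toeplitz operators with symbols of a variable sign}, J. Anal. Math. 114 (2011).

\bibitem{RW} G. Raikov, S. Warzel, \emph{Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. 14 (2002).

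\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Spi} F. Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. 87 (1958).

\bibitem{Wid} H. Widom, \emph{Rational approximation and $n$-dimensional diameter}, J. Approx. Theory 5 (1972).

\end{thebibliography}

\end{document}
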